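# Riesz, logarithmic and Green energy on projective spaces from one elementary inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Dostert, Grabner, Matzke and Stepaniuk determined the order of the second term of the minimal Riesz, logarithmic and Green energies on projective spaces. We derive all their order bounds from one two-sided inequality for power series in $\cos^2\vartheta$. One side is a sum of Welch bounds, and the other is a pigeonhole argument. The proof needs no Jacobi polynomials, hypergeometric functions, heat kernels, determinantal processes or partition theorems.

## 1. The theorem

Let $\Omega=\mathbb{FP}^{d-1}$, where $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $d\ge3$, or $\mathbb F=\mathbb O$ and $d=3$. Let $D$ be its real dimension, $\sigma$ its uniform probability measure, and $\vartheta$ the geodesic distance, scaled to diameter $\pi/2$. We consider the kernels
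$$K_s=(\sin\vartheta)^{-s}\quad(0<s<D),\qquad K_0=-\log\sin\vartheta,$$
and the Green function $G$ of $\Delta=-\operatorname{div}\operatorname{grad}$. The latter is continuous off the diagonal and is characterized by
$$\int G(x,\cdot)\,d\sigma=0,\qquad \int G(x,\cdot)\,\Delta\varphi\,d\sigma=\varphi(x)-\int\varphi\,d\sigma\quad(\varphi\in C^\infty(\Omega)).\tag{1}$$
All three kernels equal $+\infty$ on the diagonal. For a kernel $K$, put
$$I_K(\mu)=\iint K\,d\mu\,d\mu,\qquad \mathcal E_K(N)=\min_{x_1,\dots,x_N\in\Omega}\sum_{i\ne j}K(x_i,x_j),$$
$$R_K(N)=N^2I_K(\sigma)-\mathcal E_K(N).$$
Note that $R_G=-\mathcal E_G$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants depending only on $\Omega$ and the kernel.

**Theorem 1.** *Statements (a)–(c) hold for all $N\ge2$.*

*(a) $R_{K_s}(N)\asymp N^{1+s/D}$ for $0<s<D$.*

*(b) $R_{K_0}(N)\asymp N\log N$. Moreover, $R_{K_0}(N)=\frac1DN\log N+O(N)$.*

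*(c) If $D\ge3$, then $R_G(N)\asymp N^{2-2/D}$. On $\mathbb{RP}^2$, both statements of (b) hold for $G$.*

*(d) For each of these kernels, $\sigma$ is the unique probability measure minimizing $I_K$, and the empirical measures of minimizing $N$-point configurations converge weakly to $\sigma$.*

This contains Theorems 1.1–1.4 of [1] in full.

### Known proofs

The proof in [1] has four separate parts.

- The upper bounds on the energy use jittered sampling on the Gigante–Leopardi partition [9] into $N$ cells of equal measure and diameter $O(N^{-1/D})$. That partition is built from David–Christ dyadic cubes.
- The Riesz and logarithmic lower bounds follow a method of Wagner and Brauchart. They use Jacobi expansions, complete monotonicity, a Taylor minorant and hypergeometric asymptotics.
- The Green lower bound follows Elkies. It uses positivity of the heat kernel and asymptotics of spectral sums.
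- Part (d) uses Jacobi expansions, general potential theory and, for $G$, a result of [2].

Beltrán, Giannitsi, Hardin and Matzke [4] recently extended (a) and (b) to compact homogeneous submanifolds, and also treated $-2<s<0$. Their upper bound again rests on [9], and their lower bound on a conditionally positive definite minorant. Steinerberger [12] proved the Green lower bound on general compact manifolds. Beltrán, de la Torre and Lizarte [3] improved its constant on projective spaces by smearing the charges over balls.

### What is new

The new contribution is the proof. Proposition 2 replaces all the separate energy estimates, and its proof also gives (d). It rests on three observations.

1. A partition into uniformly small cells is unnecessary. It is enough that the $j$-th piece have diameter $O(j^{-1/D})$, and such pieces can be chosen greedily.
2. Since $\cos^2\vartheta\ge0$, a power series in $\cos^2\vartheta$ can be bounded term by term. No minorant has to be constructed.
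3. A telescoping identity shows that $G$ is such a series, so it needs no separate energy estimate.

Several ingredients have precedents. The moment inequality is due to Welch and Sidelnikov [13]. On spheres, expansions in powers of the inner product were used for lower bounds by Bilyk and Brauchart [5] and by Brauchart [6]. Our greedy decomposition is a variant of one that Chevallier [7] used to quantize measures on a cube. Sampling one point from each piece is classical; see [11]. The series for $G$ occurs as an intermediate step in [1, §2.5], where it is obtained by Abel summation of a Jacobi series.

Section 6 also recovers the explicit Green lower bound of [1]. The expected energies of the harmonic ensemble in [1, §4.2] and the sharper constant of [3] are separate results, which we neither use nor reprove.

## 2. Two textbook facts

Put $a=D/2$, $b=\frac12\dim_{\mathbb R}\mathbb F$ and $u(x,y)=\cos^2\vartheta(x,y)\in[0,1]$. We use only the following facts about $\Omega$.

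**(F1)** Identifying each point with its rank-one Hermitian projection embeds $\Omega$ smoothly in the unit sphere of a real Euclidean space, with $\langle x,y\rangle=\operatorname{Re}\operatorname{tr}(xy)=u(x,y)$. See [8, §2].

**(F2)** For $0<\vartheta<\pi/2$, the geodesic sphere of radius $\vartheta$ has area proportional to $w(\vartheta)=\sin^{2a-1}\vartheta\,\cos^{2b-1}\vartheta$. On radial functions, $\Delta\varphi=-\varphi''-(w'/w)\varphi'$. See [10].

Let $A=\Gamma(a+b)/\Gamma(b)$. By (F2), for every $x$, the function $u(x,\cdot)$ has the beta density $\frac{A}{\Gamma(a)}t^{b-1}(1-t)^{a-1}$ under $\sigma$. Its moments are
$$m_k:=\int u(x,\cdot)^k\,d\sigma=A\,\frac{\Gamma(k+b)}{\Gamma(k+a+b)}=Ak^{-a}\bigl(1+O(1/k)\bigr).\tag{2}$$
For $j\ge1$, define $t_j\in[0,1)$ by requiring that the balls
$$B_j(z)=\{y:u(z,y)\ge t_j\}$$
have measure $1/j$. Integrating the density gives $1/j\sim A(1-t_j)^a/\Gamma(a+1)$ as $j\to\infty$. Hence
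$$1-t_j^2\sim2\Bigl(\frac{\Gamma(a+1)}{Aj}\Bigr)^{1/a},\qquad\text{and in particular}\qquad 1-t_j^2\asymp j^{-1/a}\quad(j\ge1).\tag{3}$$

## 3. The inequality

**Proposition 2.** *Let $f(t)=\sum_{k\ge0}c_kt^k$, where $c_0\in\mathbb R$, $c_k\ge0$ for $k\ge1$, and $\sum c_km_k<\infty$. Let $K=f(u)$. Then for every $N\ge2$,*
$$\sum_{j=1}^Nf(t_j^2)\ \le\ R_K(N)\ \le\ \sum_{k\ge0}c_k\min(N,\,N^2m_k).\tag{4}$$

*Proof.* Adding a constant $c$ to $f$ adds $cN$ to all three expressions, so assume $c_0=0$. All terms of the series are then nonnegative, so we may interchange sums and integrals. In particular, $I_K(\sigma)=\sum c_km_k<\infty$.

For a probability measure $\mu$, let $T_k\mu=\int x^{\otimes k}\,d\mu(x)$. By (F1),
$$\langle T_k\mu,T_k\nu\rangle=\iint u^k\,d\mu\,d\nu.$$
By (2), this equals $m_k$ when $\nu=\sigma$. Therefore
$$\iint u^k\,d\mu\,d\mu=m_k+e_k(\mu),\qquad\text{where } e_k(\mu):=|T_k\mu-T_k\sigma|^2\ge0.\tag{5}$$

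*The right inequality.* Let $\mu$ be the empirical measure of a minimizing configuration $x_1,\dots,x_N$, which exists by lower semicontinuity. Since $u(x_i,x_i)=1$, identity (5) reads
$$N^2m_k-\sum_{i\ne j}u(x_i,x_j)^k=N-N^2e_k(\mu).\tag{6}$$
The right side is at most $N$. The left side is at most $N^2m_k$, because $u\ge0$. Multiply by $c_k$ and sum over $k$: the left sides add up to $R_K(N)$.

*The left inequality.* We claim that every positive measure $\nu$ of integer mass $n$ is a sum of probability measures $\mu_1,\dots,\mu_n$, with each $\mu_j$ supported in some ball $B_j(z_j)$. This is trivial for $n=0$. For $n\ge1$, Fubini's theorem gives
$$\int\nu(B_n(z))\,d\sigma(z)=\int\sigma(B_n(y))\,d\nu(y)=1.$$
So some ball $B=B_n(z_n)$ has $\nu(B)\ge1$. Put $\mu_n=\nu|_B/\nu(B)$. Then $\nu-\mu_n$ is a positive measure of mass $n-1$, and the claim follows by induction.

Decompose $N\sigma=\mu_1+\dots+\mu_N$ in this way, and choose independent random points $x_j$ with laws $\mu_j$. The minimal energy is at most their expected energy, so
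$$\mathcal E_K(N)\le\sum_{i\ne j}\iint K\,d\mu_i\,d\mu_j=N^2I_K(\sigma)-\sum_{j=1}^NI_K(\mu_j).$$
By the Cauchy–Schwarz inequality,
$$|T_k\mu_j|\ge\langle T_k\mu_j,z_j^{\otimes k}\rangle=\int u(z_j,\cdot)^k\,d\mu_j\ge t_j^k.$$
Hence $I_K(\mu_j)=\sum_kc_k|T_k\mu_j|^2\ge f(t_j^2)$. ∎

## 4. The three kernels as power series

Since $\sin^2\vartheta=1-u$, we have
$$K_s=(1-u)^{-s/2}=\sum_{k\ge0}\frac{\Gamma(k+s/2)}{\Gamma(s/2)\,k!}\,u^k,\qquad K_0=-\tfrac12\log(1-u)=\sum_{k\ge1}\frac{u^k}{2k}.$$

**Lemma 3.** *With $\lambda_k=4k(k+a+b-1)$,*
$$G=\sum_{k\ge1}\frac1{\lambda_k}\Bigl(\frac{u^k}{m_k}-1\Bigr).$$

*Proof.* Fix $x$ and let $h_k=u(x,\cdot)^k/m_k$. These are smooth probability densities, and $h_0=1$. Outside any neighbourhood of $x$ they tend to $0$ uniformly and exponentially fast, by (2). Thus $h_k\sigma\to\delta_x$ weakly.

Apply (F2) to $u^k=\cos^{2k}\vartheta$, using $w'/w=(2a-1)\cot\vartheta-(2b-1)\tan\vartheta$. This gives
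$$\Delta u^k=4k\bigl[(k+a+b-1)u^k-(k+b-1)u^{k-1}\bigr]$$
for $0<\vartheta<\pi/2$, and hence everywhere by continuity. By (2), $m_k/m_{k-1}=(k+b-1)/(k+a+b-1)$. So the identity says
$$\Delta h_k=\lambda_k(h_k-h_{k-1}).$$
By telescoping, the partial sums $g_n=\sum_{k=1}^n(h_k-1)/\lambda_k$ satisfy $\Delta g_n=h_n-1$.

Since $\|h_k-1\|_{L^1}\le2$ and $\sum1/\lambda_k<\infty$, the $g_n$ converge in $L^1$ to a function $g$ of mean zero. They also converge locally uniformly off $x$, so $g$ is continuous there. For smooth $\varphi$,
$$\int g\,\Delta\varphi\,d\sigma=\lim_{n\to\infty}\int(h_n-1)\varphi\,d\sigma=\varphi(x)-\int\varphi\,d\sigma.$$
By (1), $g=G(x,\cdot)$ off $x$. At $x$ both sides are $+\infty$, since $1/(\lambda_km_k)\asymp k^{a-2}$ and $a\ge1$. ∎

Thus each of our kernels is $f(u)$ with $c_k>0$ for all $k\ge1$, and falls into one of two cases.

**Power case.** For some $0<p<a$ and $\kappa>0$,
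$$c_k=\kappa k^{p-1}\bigl(1+O(1/k)\bigr).\tag{7}$$
This covers $K_s$, with $p=s/2$ and $\kappa=1/\Gamma(p)$. It also covers $G$ for $D\ge3$, with $p=a-1$ and $\kappa=1/(4A)$.

**Logarithmic case.** Here $f(t)=c_0-\frac12\log(1-t)$. This covers $K_0$. It also covers $G$ on $\mathbb{RP}^2$, where $m_k=1/(2k+1)$ and $\lambda_k=2k(2k+1)$, so that $c_k=1/(2k)$.

In both cases $\sum c_km_k<\infty$ by (2), so Proposition 2 applies.

## 5. Proof of Theorem 1

Let $L=(AN)^{1/a}$. The right side of (4) is at most
$$S(N):=c_0N+N\sum_{1\le k\le L}c_k+N^2\sum_{k>L}c_km_k.$$

**Power case.** By (2) and (7),
$$S(N)=O(N+NL^p+N^2L^{p-a})=O(N^{1+p/a}).$$
Comparing coefficients with the binomial series gives $f(t)\ge c(1-t)^{-p}-C$ on $[0,1)$, for some $c,C>0$. By (4) and (3), there are $c',c''>0$ with
$$R_K(N)\ge c'\sum_{j=1}^Nj^{p/a}-CN\ge c''N^{1+p/a}-CN.$$
So $R_K(N)\asymp N^{1+p/a}$ for large $N$. The exponent is $1+s/D$ for $K_s$ and $2-2/D$ for $G$.

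**Logarithmic case.** By (2) and (3),
$$S(N)=\tfrac12N\log L+O(N),\qquad\sum_{j=1}^Nf(t_j^2)=\frac1{2a}\log N!+O(N).$$
Both equal $\frac1DN\log N+O(N)$, and hence so does $R_K(N)$.

**Small $N$.** To cover the remaining finitely many $N\ge2$, it suffices to show that $R_K(N)>0$. The mean energy of $N$ independent uniform points is $N(N-1)I_K(\sigma)$. This is at most $N^2I_K(\sigma)$, since $I_K(\sigma)\ge0$ for all three kernels. The energy tends to $+\infty$ as two points merge, so it is not almost everywhere constant. Its minimum is therefore strictly below its mean. This proves (a)–(c).

**Part (d).** The entries of $T_k\mu$ are the $\mu$-integrals of the monomials of degree $k$. Polynomials are dense in $C(\Omega)$ by the Stone–Weierstrass theorem. So $\mu=\sigma$ if every $e_k(\mu)$ vanishes, and $\mu^{(N)}\to\sigma$ weakly if $e_k(\mu^{(N)})\to0$ for every $k$.

By (5),
$$I_K(\mu)=I_K(\sigma)+\sum_{k\ge1}c_ke_k(\mu).$$
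Since these $c_k$ are positive, $\sigma$ is the unique minimizer.

Now let $\mu^{(N)}$ be the empirical measure of a minimizing $N$-point configuration, and fix $\ell\ge1$. Sum (6) with weights $c_k$ as before, but keep the term $k=\ell$ exactly. This gives
$$0<R_K(N)\le S(N)+c_\ell\bigl(N-N^2e_\ell(\mu^{(N)})\bigr).$$
Since $S(N)=o(N^2)$, we conclude that $e_\ell(\mu^{(N)})\to0$. ∎

## 6. Explicit constants

Evaluating the same two sums more precisely gives explicit constants. This is not needed for Theorem 1.

**Corollary 4.** *In the power case, as $N\to\infty$ through all integers,*
$$\frac{\Gamma(p)}{2^p(a+p)\,\Gamma(a+1)^{p/a}}-o(1)\ \le\ \frac{R_K(N)}{\kappa\,a\,A^{p/a}N^{1+p/a}}\ \le\ \frac1{p(a-p)}+o(1).$$
*For $D\ge3$,*
$$\mathcal E_G(N)\ge-\frac{D}{4(D-2)}\Bigl(\frac{\Gamma(b)}{\Gamma(a+b)}\Bigr)^{2/D}N^{2-2/D}-O(N^{2-3/D}).\tag{8}$$

*Proof.* By (7) and comparison with the binomial series, $f(t)\sim\kappa\Gamma(p)(1-t)^{-p}$ as $t\to1$. The left inequality follows from (4), (3) and $\sum_{j\le N}j^{p/a}\sim\frac a{a+p}N^{1+p/a}$.

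For the right inequality, insert (2) and (7) into $S(N)$ and compare the sums with integrals. Since $AN=L^a$, we get
$$S(N)=\kappa NL^p\Bigl(\frac1p+\frac1{a-p}\Bigr)+O\Bigl(N\sum_{1\le k\le L}k^{p-2}\Bigr),$$
and the error is $o(NL^p)$.

For $G$, take $p=a-1$ and $\kappa=1/(4A)$. The error is $O(N)$ if $D=3$, $O(N\log N)$ if $D=4$, and $O(N^{2-4/D})$ if $D\ge5$. Each of these is $O(N^{2-3/D})$. ∎

The constant in (8) is exactly the one obtained from the heat kernel in [1, §4.4 and Table 1]. The three error terms just listed are smaller than those given there.
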